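\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fin}{\mathfrak{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\newcommand{\stmt}[1]{\begin{minipage}[c]{0.86\textwidth}#1\end{minipage}}

\begin{document}

\title{Fixed rings and finite extensions of unit-regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a unit-regular ring, and $G$ a finite group acting on $R$,
whose order is invertible in $R$. We show that the fixed ring $R^G$ and
the skew group ring $R*G$ need not be unit-regular. There are
counterexamples for every $G\neq 1$, and even the ordinary group ring
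$R[G]$ can fail to be unit-regular.

We then determine how much cancellation survives. The rings $R^G$ and
$R*G$ are always strongly separative, and so have stable rank at most $2$.
They are unit-regular exactly when their units lift modulo all ideals,
which is always so if $R$ is simple.

The positive results are proved for a class of finite normalizing
extensions which includes all regular crossed products by finite groups.
\end{abstract}
\maketitle

\section{Motivation: cancellation and finite groups}\label{S.motivation}

A ring $R$ is (von~Neumann) \emph{regular} if for each $x\in R$ one can
solve $xyx=x$ in $R$, and \emph{unit-regular} if $y$ can always be taken
invertible. Among regular rings, the unit-regular ones are those of stable
rank~$1$. They are also those whose finitely generated projective modules
satisfy
\begin{equation}\label{d.cancel}
A\oplus C\cong B\oplus C\ \implies\ A\cong B
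\end{equation}
\cite[Theorem~4.5, Proposition~4.12]{KG}.

Let a finite group $G$, of order invertible in $R$, act on $R$ by
automorphisms. Maschke's averaging argument shows that if $R$ is regular,
so are the skew group ring $R*G$ and the fixed ring $R^G$. (See \cite{AAR}
for much more on this.) Our subject is the corresponding question about
cancellation:
\begin{equation}\label{d.question}
\stmt{If $R$ is unit-regular, must $R^G$ and $R*G$ be unit-regular?}
\end{equation}

Positive results are known under completeness assumptions. Page showed that
$R^G$ inherits self-injectivity from a regular ring $R$, and a directly
finite self-injective regular ring is unit-regular. Handelman and Renault
\cite{HR} studied that case further, and Kado \cite{Kado1} extended Page's
theorem to $\aleph_0$-continuous rings. But when Kado turned in
\cite{Kado2} to group actions on general unit-regular rings, he took the
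unit-regularity of $R*G$ as an additional hypothesis. I know of no earlier
answer to~\eqref{d.question}, even for simple $R$. It does not help that
$R^G\subseteq R$ and $R*G\subseteq M_{|G|}(R)$, since regular subrings of
unit-regular rings need not be unit-regular \cite[Chapter~5]{KG}.

For C*-algebras, the behavior of stable rank~$1$ under finite group actions
was raised by Blackadar \cite[\S8.2]{Bl}. Jeong, Osaka, Phillips and Teruya
\cite{JOPT} proved cancellation for the crossed product when the algebra is
simple, of stable rank~$1$, and has enough small projections.

We shall find that the answer to~\eqref{d.question} is negative for every
$G\neq 1$ (Theorem~\ref{T.example}). On the other hand, $R^G$ and $R*G$
always satisfy the following weakening of~\eqref{d.cancel}, called
\emph{strong separativity} \cite{AGOP}:
\begin{equation}\label{d.ss}
A\oplus A\cong A\oplus B\ \implies\ A\cong B.
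\end{equation}
Indeed, \eqref{d.ss}, unlike~\eqref{d.cancel}, passes from a regular ring to
a wide class of its finite extensions (Theorem~\ref{T.main}). It follows that
$R^G$ and $R*G$ have stable rank at most~$2$, and that the answer
to~\eqref{d.question} is positive for simple $R$. The examples show that both
conclusions are sharp: their fixed rings have stable rank exactly~$2$, and
when $|G|$ is prime, $R$ has just one proper nonzero ideal.

Even ordinary separativity, in which one assumes in~\eqref{d.ss} that
$B\oplus B$ is also isomorphic to $A\oplus A$, cannot be taken for granted
here. Whether it holds for all regular rings is the Separativity Problem of
\cite{AGOP}, and for exchange rings it has recently been shown to fail
\cite{RR0}.

After some preliminaries (\S\ref{S.gen}), we give the counterexamples
(\S\S\ref{S.example}--\ref{S.group}). The positive theorem takes more work.
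Its plan is to cancel modules that are small compared with $A$, an idea which
goes back to Warfield \cite{W} and underlies \cite{JOPT} and
\cite[Theorem~E]{Levels}. We identify modules that can be cancelled in
\S\ref{S.cancel}, and show how to find them in \S\ref{S.lead}. Over a
nonsimple ring there may not be enough of them, and what is left over is
handled by an induction in \S\ref{S.proof}. The positive results do not
depend on \S\S\ref{S.example}--\ref{S.group}.

\section{Generalities}\label{S.gen}

Rings are associative and unital, and modules are right modules.

Let $S$ be a regular ring. We recall some standard facts from
\cite[Chapters~1--2]{KG} and \cite[\S1]{AGOP}. Every finitely generated
submodule of a finitely generated projective $S$-module is a direct summand.
Hence any finitely many elements of an ideal are fixed under left
multiplication by some idempotent of that ideal. Every ideal is an
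intersection of prime ideals.

The isomorphism classes $[P]$ of finitely generated projective modules form a
commutative monoid $V(S)$, which has the Riesz refinement property. We write
$a\leq b$ if $b=a+c$ for some $c$. Thus $[Q]\leq[P]$ whenever $Q$ is a
finitely generated projective submodule or homomorphic image of $P$. An
\emph{o-ideal} is a submonoid closed under passing to smaller elements, and
$\langle a\rangle$ denotes the o-ideal generated by $a$. The ideals $I$ of $S$
correspond bijectively to the o-ideals $V(I)=\{[P]\mid P=PI\}$, with the trace
ideal of $P$ corresponding to $\langle[P]\rangle$. Moreover,
$V(S/I)\cong V(S)/V(I)$ and $V(\End P)\cong\langle[P]\rangle$.

A commutative monoid is \emph{strongly separative} if $2a=a+b$ implies $a=b$.
An equivalent condition \cite[\S5]{AGOP} is
\begin{equation}\label{d.ss2}
a+c=b+c\ \text{ and }\ c\in\langle a\rangle\ \implies\ a=b.
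\end{equation}
We call $S$ strongly separative if $V(S)$ is. Four published results will be
used. The first is the Extension Theorem \cite[\S5]{AGOP}:
\begin{equation}\label{d.ext}
\stmt{If $M$ is a refinement monoid, $M'$ an o-ideal of $M$, and both $M'$
and $M/M'$ are strongly separative, then so is $M$.}
\end{equation}
The others are \cite[Theorem~2.8]{AGOR}, \cite[Theorem~7.2,
Corollary~7.11]{KG} and \cite[\S\S3,\,5]{AGOP}, respectively:
\begin{equation}\label{d.GE}
\stmt{Over a separative (in particular, a strongly separative) regular ring,
every invertible matrix is an invertible diagonal matrix times a product of
elementary matrices.}
\end{equation}
\begin{equation}\label{d.index}
\stmt{If for some $N$ a regular ring contains no direct sum of $N$ nonzero
pairwise isomorphic right ideals, then it is unit-regular.}
\end{equation}
\begin{equation}\label{d.sr2}
\stmt{A strongly separative regular ring has stable rank at most $2$.}
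\end{equation}

The next three lemmas are of familiar types (compare \cite[\S4]{AGOP} and
\cite{Per}). We prove them in the forms we need.

\begin{lemma}\label{L.divide}
Let $M$ be a refinement monoid, $a\in M$, and $N\geq 1$.

\textup{(i)} If $Ny\leq a+c$, then $y=y'+y''$ with $Ny'\leq a$ and
$y''\in\langle c\rangle$.

\textup{(ii)} If $Ny_1\leq a$ and $Ny_2\leq a$, then
$y_1,y_2\in\langle y\rangle$ for some $y$ with $Ny\leq a$.
\end{lemma}

\begin{proof}
(i) By refinement we can write $y=x_j+c_j$ for $j=1,\dots,N$, with
$\sum x_j\leq a$ and each $c_j\leq c$. Put $y^{(0)}=y$. Since
$y^{(j-1)}\leq x_j+c_j$, we can successively write $y^{(j-1)}=y^{(j)}+c'_j$
with $y^{(j)}\leq x_j$ and $c'_j\leq c$. Take $y'=y^{(N)}$ and
$y''=\sum c'_j$.

(ii) Write $a=a'+Ny_1$. By (i), $y_2=y'+y''$ with $Ny'\leq a'$ and
$y''\in\langle y_1\rangle$. Take $y=y_1+y'$.
\end{proof}

\begin{lemma}\label{L.relative}
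Let $S$ be regular, and suppose $2a=a+b$ in $V(S)$. Let $I$ be an ideal such
that the image of $\langle a\rangle$ in $V(S/I)$ is strongly separative. Then
$a+c=b+c$ for some $c\in V(I)$.
\end{lemma}

\begin{proof}
Let $a=[A]$, and choose a surjection $(x,y):A\oplus A\to A$ whose kernel $B$
has class $b$. The ring $\overline E=\End(A/AI)$ is a homomorphic image of
$\End A$, and is regular and strongly separative. Since $B/BI\cong A/AI$, the
row $(\overline x,\overline y)$ is the first row of an invertible matrix over
$\overline E$. By~\eqref{d.GE}, elementary column operations bring it to the
form $(u,0)$ with $u$ a unit. Further such operations take this to $(u,1)$,
$(0,1)$, $(1,1)$, and finally $(1,0)$.

Elementary matrices lift to automorphisms of $A\oplus A$, so we may assume
that $x-1$ and $y$ map $A$ into $AI$. Then $C=(x-1)A+yA$ is a direct summand
of $A$ with $[C]\in V(I)$. The inverse image of $C$ under $(x,y)$ is
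$C\oplus A$. This maps onto $C$ with kernel $B$, so
$C\oplus A\cong B\oplus C$.
\end{proof}

\begin{lemma}\label{L.lift}
A strongly separative regular ring $S$ is unit-regular if and only if, for
every ideal $I$, every unit of $S/I$ lifts to a unit of $S$.
\end{lemma}

\begin{proof}
In a unit-regular ring each element is a unit times an idempotent, which gives
``only if''.

Conversely, suppose units lift. Given $x\in S$, let $a$ and $b$ be the classes
of the kernel and cokernel of left multiplication by $x$ on $S$. We must show
$a=b$ \cite[proof of Theorem~4.1]{KG}. Define $I$ by
$V(I)=\langle a+b\rangle$. Then $x$ is a unit modulo $I$, so after multiplying
it by a unit we may assume $x-1\in I$. Now $x$ carries $C=(x-1)S$ into itself
and induces the identity on $S/C$. It therefore has the same kernel and
cokernel on $C$ as on $S$, so $a+c=b+c$, where
$c=[xC]\in\langle a+b\rangle$. Write $c=c_1+c_2$ with
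$c_1\in\langle a\rangle$ and $c_2\in\langle b\rangle$, and cancel these in
turn by~\eqref{d.ss2}.
\end{proof}

\section{A fixed ring that is not unit-regular}\label{S.example}

Bergman's example of a directly finite regular ring that is not unit-regular
\cite[Example~5.10]{KG} is built from linear operators which agree, up to
finite rank, with multiplication by a Laurent series. The order of vanishing
of the series determines the index of the operator. We shall use a variant in
which two points contribute to the index, with opposite signs. The
contributions will cancel for any function invariant under an automorphism
taking one point to the other.

Let $L$ be a field, $F=L(t)$, and $\alpha,\beta$ distinct elements of $L$. Let
$O_\alpha,O_\beta\subseteq F$ be the local rings at these points, and
$E_\beta$ the $L$-span of $\{(t-\beta)^{-j}\mid j\geq1\}$, so that
$F=O_\beta\oplus E_\beta$. Put
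\[
H\ =\ O_\alpha\oplus E_\beta\ \subseteq\ F\oplus F.
\]

For each $f\in F$, the space $(fH+H)/H$ is finite-dimensional over $L$. For
the summand $O_\alpha$ this is clear. For the other, take $g\in E_\beta$, and
subtract from $fg$ its polar part at $\beta$. The poles of what remains,
including any pole at infinity, are bounded by those of $f$, so it lies in a
finite-dimensional space independent of $g$.

Let $T$ be the set of $x\in\End_L(H)$ for which there is an $f\in F$ such that
$x-f:H\to F\oplus F$ has finite rank. This $f$ is unique, and we call it the
\emph{symbol} $\overline x$ of $x$. Then $T$ is an $L$-algebra, and
$x\mapsto\overline x$ is a homomorphism $T\to F$, whose kernel is the ideal
$\Fin$ of all operators of finite rank. It is surjective: follow
multiplication by $f$ with a projection onto $H$.

We let $M_m(T)$ act on $H^m$, and take symbols entrywise. An operator with
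invertible symbol has finite-dimensional kernel and cokernel, and so has an
\emph{index}, $\dim\ker-\dim\operatorname{coker}$. Recall that the index is
additive under composition and unchanged by perturbations of finite rank. Such
a perturbation can make an operator of index $0$ bijective, and an operator of
negative index injective but not surjective. I claim that
\begin{equation}\label{d.delta}
\stmt{an element of $M_m(T)$ with invertible symbol $g$ has index
$\delta(\det g)$, where $\delta(f)=\ord_\beta f-\ord_\alpha f$.}
\end{equation}
Indeed, a nonzero polynomial $f$ acts injectively on $O_\alpha$, with cokernel
of dimension $\ord_\alpha f$. It acts surjectively on
$F/O_\beta\cong E_\beta$, with kernel of dimension $\ord_\beta f$. Together
these actions give an element of $T$ with symbol $f$ and index $\delta(f)$.
The case $m=1$ follows by additivity. So does the general case, since
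$\mathrm{GL}_m(F)$ is generated by diagonal and elementary matrices, and the
latter lift to bijective operators.

For a subring $\Lambda\subseteq M_m(F)$, let $T_\Lambda\subseteq M_m(T)$ be
the ring of operators with symbols in $\Lambda$.

\begin{lemma}\label{L.toeplitz}
\textup{(i)} If $\Lambda$ is simple artinian, and $\delta(\det g)=0$ for every
unit $g$ of $\Lambda$, then $T_\Lambda$ is unit-regular, and its only proper
nonzero ideal is $M_m(\Fin)$.

\textup{(ii)} If some $g\in\Lambda$ has $\det g\neq0$ and $\delta(\det g)<0$,
then $T_\Lambda$ is not unit-regular.
\end{lemma}

\begin{proof}
(i) If $x\neq 0$, then $M_m(\Fin)\,x\,M_m(\Fin)=M_m(\Fin)$, which gives the
assertion about ideals. The ideal $M_m(\Fin)$ and the factor ring $\Lambda$
are regular, so $T_\Lambda$ is regular \cite[Lemma~1.3]{KG}. Both have monoid
of projectives isomorphic to $\mathbb Z_{\geq0}$, so $T_\Lambda$ is strongly
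separative by~\eqref{d.ext}. By~\eqref{d.delta}, each unit of $\Lambda$ lifts
to a bijective operator. This is a unit of $T_\Lambda$, because any inner
inverse to it is its inverse. Now apply Lemma~\ref{L.lift}.

(ii) We can lift $g$ to an operator $x\in T_\Lambda$ that is injective but not
surjective. If $xyx=x$, then $yx=1$, so $y$ cannot be a unit.
\end{proof}

We can now answer~\eqref{d.question}.

\begin{theorem}\label{T.example}
Let $G\neq 1$ be a finite group, and $k$ a field whose characteristic does not
divide $|G|$. Then $G$ acts by $k$-algebra automorphisms on a unit-regular
$k$-algebra $R$ such that neither $R^G$ nor $R*G$ is unit-regular. If $|G|$ is
prime, $R$ can be taken to have only one proper nonzero ideal.
\end{theorem}

\begin{proof}
First let $G$ have prime order $p$. Take $L=k(\zeta)$, where $\zeta$ is a
primitive $p$-th root of unity, and take $\alpha=1$, $\beta=\zeta$. Let $\tau$
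be the $L$-automorphism of $F$ sending $t$ to $\zeta t$. Its fixed field is
$F_0=L(t^p)$, and $\delta$ vanishes on $F_0^\times$. Indexing rows and columns
by $\mathbb Z/p$, let
\begin{equation}\label{d.Lambda}
\Lambda\ =\ \{(g_{ij})\in M_p(F)\mid g_{i+1,j+1}=\tau(g_{ij})
\text{ for all }i,j\}.
\end{equation}
This ring is generated by the matrices
$\operatorname{diag}(f,\tau f,\dots,\tau^{p-1}f)$ and a cyclic permutation
matrix. It is a copy of the skew group ring $F*\langle\tau\rangle\cong
M_p(F_0)$, and so is simple artinian. For $g\in\Lambda$, the matrix $\tau(g)$
is conjugate to $g$ by a permutation matrix, so $\det g\in F_0$. By
Lemma~\ref{L.toeplitz}(i), $R=T_\Lambda$ is unit-regular, with one proper
nonzero ideal.

Conjugation by $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ multiplies the
$(i,j)$ entry of a matrix by $\zeta^{i-j}$. It therefore preserves $\Lambda$,
and gives an action of $G$ on $R$. The fixed ring consists of the diagonal
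matrices in $R$:
\begin{equation}\label{d.fixed}
R^G\ =\ \{(x_i)_{i\in\mathbb Z/p}\in T^p\mid
\overline{x}_{i+1}=\tau(\overline{x}_i)\text{ for all }i\}.
\end{equation}
Projection to any coordinate maps this ring onto $T$. Since $\delta(t-1)=-1$,
Lemma~\ref{L.toeplitz}(ii) shows that $T$ is not unit-regular. Hence neither
is $R^G$.

For general $G$, choose a subgroup $G_0$ of prime order, and let $R_0$ be the
ring just constructed for $G_0$. Let $R$ be the ring of functions
$\varphi:G\to R_0$ satisfying $\varphi(hg)=h(\varphi(g))$ for $h\in G_0$, with
$G$ acting by right translation. Then $R$ is a finite direct power of $R_0$,
so it is unit-regular, while $R^G\cong R_0^{G_0}$.

Finally, for any action of $G$ on a ring $R$ in which $|G|$ is invertible,
\begin{equation}\label{d.corner}
R^G\ \cong\ \varepsilon\,(R*G)\,\varepsilon,\qquad\text{where }\
\varepsilon=|G|^{-1}\textstyle\sum_{g\in G}g.
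\end{equation}
Corners of unit-regular rings are unit-regular, by the
characterization~\eqref{d.cancel}. So in our example $R*G$ is not
unit-regular.
\end{proof}

The same rings refute the converse of~\eqref{d.question}. The group
$\mathbb Z/p$ acts on the regular ring~\eqref{d.fixed} by permuting the
coordinates cyclically. The fixed ring is isomorphic to $T_{F_0}$, which is
unit-regular.

\section{A digression on group rings}\label{S.group}

One might hope that nothing could go wrong when $G$ acts trivially, so that
$R*G$ is the group ring $R[G]$. That is so if $R$ is an algebra over a
splitting field for $G$, since $R[G]$ is then a product of matrix rings over
$R$. But it is not so in general.

\begin{proposition}\label{P.group}
Let $B$ be a finite-dimensional separable simple algebra over a field $k$,
whose center is larger than $k$. Then there is a unit-regular $k$-algebra $R$
such that $R\otimes_kB$ is not unit-regular.

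In particular, if a finite group $G$ has an irreducible complex character with
an irrational value, then $R[G]$ fails to be unit-regular for some
unit-regular $\mathbb Q$-algebra $R$.
\end{proposition}

\begin{proof}
Let $L$ be a finite Galois extension of $k$ such that $B\otimes_kL$ is a
product of matrix algebras over $L$. Projection to one factor gives
$\pi:B\to M_m(L)$, whose image spans $M_m(L)$ over $L$. Choose a central
element $z\in B$ not in $k$. Then $\pi(z)$ is a scalar $\alpha\in L$ not in
$k$. Let $\beta\neq\alpha$ be a conjugate of $\alpha$ over $k$, and form $T$
using these two points. Since $\delta$ vanishes on $k(t)^\times$, the ring
$R=T_{k(t)}$ is unit-regular.

The image of the homomorphism $R\otimes_kB\to M_m(T)$ given by
$r\otimes b\mapsto r\,\pi(b)$ contains $M_m(\Fin)$, so it has the form
$T_\Lambda$. Here $\Lambda$ contains the scalar matrix $t-\alpha$, at whose
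determinant $\delta$ takes the value $-m$. Lemma~\ref{L.toeplitz}(ii) gives
the first assertion. For the second, take for $B$ the simple factor of
$\mathbb Q[G]$ belonging to the given character.
\end{proof}

\section{Modules that can be cancelled}\label{S.cancel}

We turn to the positive results. Throughout
\S\S\ref{S.cancel}--\ref{S.proof}, $R$ will be a strongly separative regular
ring, and $\sigma_1,\dots,\sigma_n$ $(n\geq1)$ will be automorphisms of $R$
such that
\begin{equation}\label{d.Gamma}
\stmt{the group $\Gamma$ of permutations of the set of ideals of $R$ generated
by $\sigma_1,\dots,\sigma_n$ is finite.}
\end{equation}
We consider rings $S$ of the following sort.
\begin{equation}\label{d.S}
\stmt{$S$ is a regular ring, given with a homomorphism $R\to S$, and with
elements $s_1,\dots,s_n$ such that $S=\sum Rs_i$ and
$s_ir=\sigma_i(r)s_i$ for all $r\in R$.}
\end{equation}
We do not ask that $R\to S$ be one-to-one, or that the sum be direct.
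Thus~\eqref{d.S} is inherited by factor rings of $S$, which will be essential
for our induction.

The point of the next lemma is that a homomorphism of $S$-modules can be made
to vanish on a large direct summand by working over $R$, where cancellation is
available.

\begin{lemma}\label{L.cancel}
Let $U$ be an ideal of $S$, and $e$ an idempotent of $R$. Put
$e_i=\sigma_i^{-1}(e)$, and assume that the right ideals
$eU,e_1U,\dots,e_nU$ are finitely generated. If $a,b\in V(S)$ satisfy
\begin{equation}\label{d.room}
[eU]+2\textstyle\sum_{i=1}^n[e_iU]\ \leq\ a
\end{equation}
and $a+[eU]=b+[eU]$, then $a=b$.
\end{lemma}

\begin{proof}
Let $X=eR$, $X'=\bigoplus_i e_iR$ and $Z=X\oplus X'\oplus X'$. For an
$R$-module $P$, write $P^U=(P\otimes_RS)\,U$, and put $D=X^U=eU$.
By~\eqref{d.room}, $a$ is the class of a module $A=Z^U\oplus A'$. Choose a
surjection $\varphi:A\oplus D\to D$ whose kernel has class $b$.

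Being finitely generated, $Z^U$ is a direct summand of $Z\otimes_RS$. So the
restriction of $\varphi$ to $Z^U$ extends to an $S$-linear map
$Z\otimes_RS\to eS$, which corresponds to an $R$-linear map $Z\to eS$. Now
$eS=\sum_i s_ie_iR$ is, as an $R$-module, a homomorphic image of $X'$. Hence
this map factors through some $\psi:Z\to X'$.

Let $K$ and $C$ be the kernel and cokernel of $\psi$. As $R$ is regular, they
are finitely generated projective modules, and
\[
[K]+[X']\ =\ [Z]+[C]\ =\ \bigl([X]+[X']+[C]\bigr)+[X']
\qquad\text{in }V(R).
\]
By~\eqref{d.ss2}, $K\cong X\oplus X'\oplus C$. So $Z=Z_1\oplus Z_2$ with
$Z_1\cong X$ and $\psi(Z_1)=0$. Then $Z_1^U\cong D$ and $\varphi(Z_1^U)=0$.

The complement $Y=Z_2^U\oplus A'\oplus D$ of $Z_1^U$ in $A\oplus D$ is
isomorphic to $A$, and $\varphi$ maps it onto $D$. Therefore
\[
\ker\varphi\ =\ Z_1^U\oplus\ker(\varphi|_Y)\ \cong\
D\oplus\ker(\varphi|_Y)\ \cong\ Y\ \cong\ A.\qedhere
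\]
\end{proof}

To use this lemma we must arrange two things: that the $eU$ be finitely
generated, and that they be small enough for~\eqref{d.room}. Both will come
from a study of leading terms.

\section{Leading terms}\label{S.lead}

Arguments by leading terms are standard for finite crossed products (see, for
example, \cite{LP}). What we shall need from them is a bound that depends only
on $n$.

Let $S_i=Rs_1+\dots+Rs_i$, with $S_0=0$. These are $R$-subbimodules of $S$. If
$x\in ys_i+S_{i-1}$, with $y\in R$, we say that $x$ has $ys_i$ as a
\emph{leading term}. For an ideal $U$ of $S$, let
\[
\ell_i(U)\ =\ \{y\in R\mid\text{some element of $U$ has $ys_i$ as a leading
term}\}.
\]
This is an ideal of $R$. Note that $\ell_i(0)$ need not be zero. Note also
that if $J$ is a $\Gamma$-invariant ideal of $R$, then $SJ=JS$, so $JU$ is
again an ideal of $S$.

Finite generation can be achieved one layer at a time.

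\begin{lemma}\label{L.layers}
For every ideal $U$ of $S$ there is a finite chain of $\Gamma$-invariant
ideals $R=J_0\supseteq J_1\supseteq\dots\supseteq J_q=0$ with the following
property. If $m<q$ and $e\in J_m$ is idempotent, then the image of $eU$ in
$S/J_{m+1}U$ is generated as a right ideal by $n$ elements.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the finite set of all $\Gamma$-translates of the ideals
$\ell_i(U)$. For $\Phi\subseteq\mathcal K$, let $K_\Phi$ be the intersection
of the members of $\Phi$, with $K_\emptyset=R$. Define $J_m$ to be the sum of
the $K_\Phi$ with $|\Phi|=m$. These ideals are $\Gamma$-invariant, and
decrease to $0$.

Given an idempotent $e\in J_m$, write $e=\sum_{|\Phi|=m}e_\Phi$ with
$e_\Phi\in K_\Phi$. Let $y_i$ be the sum of those $e_\Phi$ for which
$\ell_i(U)\in\Phi$. Then $y_i\in\ell_i(U)$. Each remaining $e_\Phi$ multiplies
$\ell_i(U)$ into $J_{m+1}$, so
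\begin{equation}\label{d.yi}
ey\ \equiv\ y_iy\pmod{J_{m+1}}\qquad\text{for all }y\in\ell_i(U).
\end{equation}
Choose $u_i\in U$ with leading term $y_is_i$.

Suppose $u\in U$ has leading term $ys_i$. By~\eqref{d.yi}, the element
$u'=eu-eu_i\,\sigma_i^{-1}(y)$ of $eU$ has a leading term $js_i$ with
$j\in J_{m+1}$. Take an idempotent $h\in J_{m+1}$ with $hj=j$. Then
$u'=ehu'+e(1-h)u'$, where $ehu'\in J_{m+1}U$ and $(1-h)u'\in U\cap S_{i-1}$.
Thus
\[
e\,(U\cap S_i)\ \subseteq\ eu_iR+J_{m+1}U+e\,(U\cap S_{i-1}).
\]
By induction on $i$, the elements $eu_1,\dots,eu_n$ generate $eU$ modulo
$J_{m+1}U$.
\end{proof}

For the rest of this section, fix a prime ideal $\p$ of $R$. Call an element
of $S$ an \emph{$i$-pivot} if it has a leading term $ys_i$ with $y\notin\p$.
So an ideal $U$ contains an $i$-pivot if and only if
$\ell_i(U)\not\subseteq\p$. We can carry out Gaussian elimination with pivots,
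provided we allow left multiplication by elements of $R$. In the next lemma,
the element $z$ keeps these multipliers from falling into $\p$.

\begin{lemma}\label{L.eliminate}
Let $\Pi\subseteq\{1,\dots,n\}$, and for each $i\in\Pi$ let $u_i$ be an
$i$-pivot. Let $x\in S$ and $z\in R\setminus\p$. Then there exist $r\in R$
with $rz\notin\p$, and a sum $v$ of at most $n$ elements of the form
$r'u_ir''$ $(i\in\Pi$, $r',r''\in R)$, such that $rx-v$ is either $0$ or a
$j$-pivot for some $j\notin\Pi$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that for $x\in S_i$ this can be done with at most
$i$ summands. The case $i=0$ is trivial, so let $x$ have leading term $ys_i$.

If $y\in\p$, choose an idempotent $h\in\p$ with $hy=y$. Then
$(1-h)x\in S_{i-1}$ and $(1-h)z\notin\p$, and we apply the inductive
hypothesis to this pair.

If $y\notin\p$ and $i\notin\Pi$, take $r=1$ and $v=0$.

If $y\notin\p$ and $i\in\Pi$, let $u_i$ have leading term $y_is_i$ with
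$y_i\notin\p$. Since $\p$ is prime, there is an $r_0\in R$ with
$y_ir_0z\notin\p$. We have
$y_ir_0x-u_i\,\sigma_i^{-1}(r_0y)\in S_{i-1}$. Apply the inductive hypothesis
to this element, with $y_ir_0z$ in place of $z$.
\end{proof}

If $x$ lies in the trace ideal of a projective module $P$, then $xS$ embeds in
some number of copies of $P$, but there is no bound on that number. After
multiplying $x$ by a suitable element outside $\p$, there is one. Put
\begin{equation}\label{d.kappa}
\kappa\ =\ n\,(3n)^n.
\end{equation}

\begin{proposition}\label{P.bound}
Let $P$ be a finitely generated projective $S$-module, with trace ideal $W$.
Let $U\supseteq W$ be an ideal such that, for each $i$, if $U$ contains an
$i$-pivot then so does $W$.

\textup{(i)} For every $x\in U$ and $z\in R\setminus\p$ there is an $r\in R$
with $rz\notin\p$ and $[rxS]\leq\kappa\,[P]$.

\textup{(ii)} If $e\in R\setminus\p$ is an idempotent such that $eU$ is
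generated as a right ideal by $n$ elements, then there is an idempotent
$f\in ReR\setminus\p$ such that $fU$ is finitely generated and
$[fU]\leq n\kappa\,[P]$.
\end{proposition}

\begin{proof}
(i) Let $\X_m=\{x\in S\mid[xS]\leq m[P]\}$. Each $\X_m$ is closed under left
and right multiplication by elements of $S$, and
$\X_m+\X_{m'}\subseteq\X_{m+m'}$. Every element of $W$ is a finite sum of
elements of $\X_1$.

Let $\Pi_m$ be the set of $i$ such that $\X_m$ contains an $i$-pivot. These
subsets of $\{1,\dots,n\}$ increase with $m$. So among the values
$m=1,3n,\dots,(3n)^n$ there is one for which $\Pi_m=\Pi_{3nm}$. Fix this $m$.
We shall prove the conclusion in the form $rx\in\X_{nm}$, for successively
larger classes of elements $x$ and for all $z\notin\p$.

Suppose first that $x\in\X_{2nm}$. Apply Lemma~\ref{L.eliminate} with
$\Pi=\Pi_m$ and with pivots $u_i\in\X_m$. Then $v\in\X_{nm}$, so
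$rx-v\in\X_{3nm}$. By the choice of $m$, this element cannot be a $j$-pivot
with $j\notin\Pi$. Hence $rx=v\in\X_{nm}$.

Next let $x=x_1+\dots+x_l$ with all $x_j\in\X_1$. By induction on $l$, we can
find $r$ with $rz\notin\p$ and $r(x_1+\dots+x_{l-1})\in\X_{nm}$. Then
$rx\in\X_{nm+1}\subseteq\X_{2nm}$, and the first case applies to $rx$ and
$rz$. This covers all $x\in W$.

Finally, let $x\in U$. Apply Lemma~\ref{L.eliminate} with $\Pi$ the set of $i$
such that $W$ contains an $i$-pivot, and with $u_i\in W$. Since $rx-v\in U$,
our hypothesis forces $rx=v\in W$. The preceding case now applies to $rx$ and
$rz$.

(ii) Let $x_1,\dots,x_n$ generate $eU$. Apply (i) to $x_1$ and $z=e$, getting
$r_1$; then to $r_1x_2$ and $z=r_1e$, getting $r_2$; and so on. The product
$r=r_n\cdots r_1$ satisfies $re\notin\p$, and $rx_j\in\X_\kappa$ for all $j$.
Take an idempotent $f$ with $fR=reR$. Then $fU=reU=\sum_j rx_jS$ has the
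required properties.
\end{proof}

\section{Strong separativity, proved}\label{S.proof}

Here is the quantity on which we shall induct.

\begin{definition}\label{D.weight}
For ideals $U'\subseteq U$ of $S$ and a prime ideal $\p$ of $R$, the
\emph{weight} $w_\p(U/U')$ is the number of pairs
$(i,\gamma)\in\{1,\dots,n\}\times\Gamma$ such that
$\ell_i(U')\subseteq\gamma\p$ but $\ell_i(U)\not\subseteq\gamma\p$. We write
$w_\p(U)$ for $w_\p(U/0)$.
\end{definition}

The weight is at most $n|\Gamma|$, and depends only on the $\Gamma$-orbit of
$\p$. It is the same whether computed in $S$ or in $S/U'$. For
$U''\subseteq U'\subseteq U$ we clearly have
\begin{equation}\label{d.add}
w_\p(U/U'')\ =\ w_\p(U/U')+w_\p(U'/U'').
\end{equation}
If $w_\p(U)=0$ for all $\p$, then $\ell_i(U)=\ell_i(0)$ for all $i$, since
ideals of $R$ are intersections of primes. This gives
$U\cap S_i\subseteq S_{i-1}$ for each $i$, so $U=0$.

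\begin{theorem}\label{T.main}
Let $R$ be a strongly separative regular ring, with automorphisms
$\sigma_1,\dots,\sigma_n$ satisfying~\eqref{d.Gamma}. Then every ring $S$ as
in~\eqref{d.S} is strongly separative.
\end{theorem}

\begin{proof}
We prove the following by induction on $w$, for all such $S$ at once.
\begin{equation}\label{d.claim}
\stmt{If $U$ is an ideal of $S$ with $w_\p(U)\leq w$ for every prime $\p$ of
$R$, then $V(U)$ is strongly separative.}
\end{equation}
The theorem is the case $U=S$, $w=n|\Gamma|$. For $w=0$ we have $U=0$, so let
$w\geq 1$.

Take the chain given by Lemma~\ref{L.layers}. By~\eqref{d.ext}, it is enough
to prove~\eqref{d.claim} for each of the ideals $J_mU/J_{m+1}U$ of
$S/J_{m+1}U$. By~\eqref{d.add}, these again have weights at most $w$. So we
may assume that
\begin{equation}\label{d.layer}
\stmt{$U=JU$ for a $\Gamma$-invariant ideal $J$ of $R$, and $eU$ is generated
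as a right ideal by $n$ elements for every idempotent $e\in J$.}
\end{equation}

Let $a,b\in V(U)$ satisfy $2a=a+b$. Put $N=(2n+1)\,n\kappa$, with $\kappa$ as
in~\eqref{d.kappa}. Let $W\subseteq U$ be the ideal for which $V(W)$ is the
o-ideal generated by all $y$ with $Ny\leq a$. Call an idempotent $e\in J$
\emph{small} if $eU\subseteq W$ and~\eqref{d.room} holds. (The right ideals
occurring there are finitely generated, by~\eqref{d.layer}.) Let
$I\subseteq W$ be the ideal of $S$ generated by the $eU$ for small $e$. We
then have
\[
V(I)\ \subseteq\ V(W)\ \subseteq\ \langle a\rangle.
\]
We shall show that both quotients in this chain are strongly separative.

Consider the upper one. Let $\overline a$ be the image of $a$ in $V(S/W)$. By
Lemma~\ref{L.divide}(i), no nonzero $\overline y\in V(S/W)$ satisfies
$N\overline y\leq\overline a$. So by~\eqref{d.index}, the endomorphism ring of
a module of class $\overline a$ is unit-regular. Hence
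$\langle a\rangle/V(W)$ is cancellative.

For the lower one, it suffices by the inductive hypothesis to show that
\begin{equation}\label{d.drop}
w_\p(W/I)\ <\ w\qquad\text{for every prime }\p.
\end{equation}
Suppose this fails at $\p$. Then by~\eqref{d.add},
\begin{equation}\label{d.top}
w_\p(U/W)=0\qquad\text{and}\qquad w_\p(U)>0.
\end{equation}
I claim that~\eqref{d.top} yields a small idempotent outside $\p$.

First, $J\not\subseteq\p$. For let $u\in U$ have leading term $ys_i$. Since
$U=JU$, there is an idempotent $h\in J$ with $hu=u$, and then
$(1-h)y\in\ell_i(0)$. Thus $\ell_i(U)\subseteq J+\ell_i(0)$ for all $i$. If
$\p$ contained $J$, so would all the $\gamma\p$, and we would have
$w_\p(U)=0$.

Next, by Lemma~\ref{L.divide}(ii), $W$ is the directed union of the trace
ideals of the modules $P$ with $N[P]\leq a$. There are only finitely many
pairs $(i,\gamma)$, and $w_\p(U/W)=0$. So we can choose one such $P$ whose
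trace ideal $W_0$ satisfies $w_\p(U/W_0)=0$. Thus $P$ and $U$ satisfy the
hypothesis of Proposition~\ref{P.bound} at every prime in the orbit of $\p$.

Let $\sigma_0$ be the identity of $R$. For $i=0,\dots,n$, apply part (ii) of
that proposition at the prime $\sigma_i^{-1}(\p)$, starting from any
idempotent of $J$ outside this prime. We get idempotents $f_i\in J$ with
\[
\sigma_i(f_i)\notin\p\qquad\text{and}\qquad[f_iU]\leq n\kappa\,[P].
\]
Since $\p$ is prime, some product
$g=\sigma_0(f_0)\,r_1\,\sigma_1(f_1)\cdots r_n\,\sigma_n(f_n)$, with
$r_i\in R$, lies outside $\p$. Let $e$ be an idempotent with $eR=gR$; then
$e\in J\setminus\p$. For each $i$ we can write $\sigma_i^{-1}(e)=xf_ix'$ with
$x,x'\in R$. So $\sigma_i^{-1}(e)U$ is a finitely generated submodule of
$xf_iU$, which is a homomorphic image of $f_iU$. Hence
\[
[\sigma_i^{-1}(e)U]\ \leq\ n\kappa\,[P]\qquad(i=0,\dots,n).
\]
It follows that $eU\subseteq W$, and that the left side of~\eqref{d.room} is
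at most $N[P]\leq a$. So $e$ is small, as claimed.

Now~\eqref{d.top} also holds at each $\gamma\p$, so there is a small
idempotent $e\notin\gamma\p$. As $e\,\ell_i(U)\subseteq\ell_i(I)$ and
$\gamma\p$ is prime, $\ell_i(I)\subseteq\gamma\p$ implies
$\ell_i(U)\subseteq\gamma\p$. This says that $w_\p(U/I)=0$, contrary to our
supposition that $w_\p(W/I)\geq w\geq 1$. So~\eqref{d.drop} holds.

By~\eqref{d.ext}, we conclude that $\langle a\rangle/V(I)$ is strongly
separative. Lemma~\ref{L.relative} therefore gives $a+c=b+c$ for some
$c\in V(I)$. By the definition of $I$, we have $c\leq d_1+\dots+d_l$, where
each $d_j$ is $[eU]$ for some small $e$. Hence
\[
a+d_1+\dots+d_l\ =\ b+d_1+\dots+d_l.
\]
Inequality~\eqref{d.room} is preserved when $a$ is enlarged, so
Lemma~\ref{L.cancel} lets us remove $d_l,\dots,d_1$ one at a time. Thus $a=b$.
\end{proof}

\section{Some consequences}\label{S.conseq}

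For simple rings, strong separativity gives full cancellation.

\begin{corollary}\label{C.simple}
In the situation of Theorem~\ref{T.main}, suppose $R$ has no
$\Gamma$-invariant ideals other than $0$ and $R$. Then $S$ is a finite direct
product of simple unit-regular rings.

In particular, every regular finite normalizing extension of a simple
unit-regular ring is unit-regular.
\end{corollary}

\begin{proof}
Let $U$ be an ideal of $S$. The chain of Lemma~\ref{L.layers} has a step with
$J_m=R$ and $J_{m+1}=0$. Taking $e=1$, we see that $U$ is finitely generated
as a right ideal. So it is generated by an idempotent, which is central
because $S$ is semiprime. Thus every ideal of $S$ is a direct factor, and $S$
is a finite product of simple rings. Over a simple regular ring,
$\langle a\rangle$ is the whole monoid whenever $a\neq 0$,
so~\eqref{d.ss2} implies~\eqref{d.cancel}.

For the last assertion, let $R$ be simple and $S=\sum Rs_i$, with
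$Rs_i=s_iR\neq0$. The left and right annihilators of $s_i$ in $R$ are proper
ideals, hence zero. So $s_ir=\sigma_i(r)s_i$ defines an automorphism
$\sigma_i$ of $R$, and $\Gamma$ is trivial.
\end{proof}

We can now say what is true in the direction of~\eqref{d.question}.

\begin{corollary}\label{C.group}
Let a finite group $G$ act on a unit-regular ring $R$ in which $|G|$ is
invertible, and let $S$ be either $R*G$ or $R^G$. Then:

\textup{(i)} $S$ is regular and strongly separative, and has stable rank at
most $2$.

\textup{(ii)} $S$ is unit-regular if and only if units lift modulo every ideal
of $S$.

\textup{(iii)} If $R$ is simple, or more generally has no proper nonzero
$G$-invariant ideal, then $S$ is unit-regular.
\end{corollary}

\begin{proof}
A principal right ideal of $R*G$ is a finitely generated $R$-submodule, hence
an $R$-module direct summand. Averaging a projection over $G$ shows that it is
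a direct summand over $R*G$. So $R*G$ is regular, and satisfies~\eqref{d.S}
with the elements of $G$ as the $s_i$. It is strongly separative by
Theorem~\ref{T.main}, and under the hypothesis of (iii) it is unit-regular by
Corollary~\ref{C.simple}. All these properties pass to corners, and so,
by~\eqref{d.corner}, to $R^G$. The remaining assertions
are~\eqref{d.sr2} and Lemma~\ref{L.lift}.
\end{proof}

Hence the rings $R^G$ and $R*G$ of Theorem~\ref{T.example} have stable rank
exactly $2$. Part (ii) shows that the failure of units to lift, which we
produced there by means of the index, is the only way a counterexample can
arise.

Theorem~\ref{T.main} applies equally to any regular crossed product of $R$ by
a finite group, since inner automorphisms fix all ideals. It also applies to
$R\otimes_kB$, for $R$ a $k$-algebra and $B$ a finite-dimensional $k$-algebra,
whenever this ring is regular; in that case all the $\sigma_i$ are the
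identity.

\section{Further questions and observations}\label{S.further}

Does Theorem~\ref{T.main} remain true with ``separative'' in place of
``strongly separative'' in both hypothesis and conclusion? Strong separativity
of $R$ was used only in Lemma~\ref{L.cancel}, to find a copy of $X$ in the
kernel of $\psi$. Over a properly infinite ring that kernel can be zero, so
some further idea is needed.

Can the finiteness assumption~\eqref{d.Gamma} be dropped? It plays no part in
Lemma~\ref{L.cancel} or Proposition~\ref{P.bound}. We needed it for the finite
chain of Lemma~\ref{L.layers}, and to have a weight that treats a prime
together with all its translates.

Finally, Proposition~\ref{P.group} leaves open the case of a central simple
algebra $B$. The first group for which this matters over $\mathbb Q$ is the
quaternion group $Q_8$. If $R$ is a unit-regular $\mathbb Q$-algebra, must
$R[Q_8]$ be unit-regular? By Corollary~\ref{C.group}, the question is one of
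lifting units, and a counterexample cannot be simple.

\begin{thebibliography}{00}

\bibitem{AAR} R.~Alfaro, P.~Ara and A.~del R\'{\i}o,
\emph{Regular skew group rings},
J. Austral. Math. Soc. Ser. A \textbf{58} (1995), 167--182.

\bibitem{Levels} P.~Ara, K.~R.~Goodearl, P.~P.~Nielsen, K.~C.~O'Meara,
E.~Pardo and F.~Perera,
\emph{Levels of cancellation for monoids and modules}, arXiv:2409.06880.

\bibitem{AGOP} P.~Ara, K.~R.~Goodearl, K.~C.~O'Meara and E.~Pardo,
\emph{Separative cancellation for projective modules over exchange rings},
Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{AGOR} P.~Ara, K.~R.~Goodearl, K.~C.~O'Meara and R.~Raphael,
\emph{$K_1$ of separative exchange rings and C*-algebras with real rank zero},
Pacific J. Math. \textbf{195} (2000), 261--275.

\bibitem{Bl} B.~Blackadar,
\emph{Symmetries of the CAR algebra},
Ann. of Math. \textbf{131} (1990), 589--623.

\bibitem{KG} K.~R.~Goodearl,
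\emph{Von Neumann Regular Rings}, 2nd ed., Krieger, 1991.

\bibitem{HR} D.~Handelman and G.~Renault,
\emph{Actions of finite groups on self-injective rings},
Pacific J. Math. \textbf{89} (1980), 69--80.

\bibitem{JOPT} J.~A.~Jeong, H.~Osaka, N.~C.~Phillips and T.~Teruya,
\emph{Cancellation for inclusions of C*-algebras of finite depth},
Indiana Univ. Math. J. \textbf{58} (2009), 1537--1564.

\bibitem{Kado1} J.~Kado,
\emph{The fixed subrings of a finite group of automorphisms of
$\aleph_0$-continuous regular rings},
Osaka J. Math. \textbf{21} (1984), 683--686.

\bibitem{Kado2} J.~Kado,
\emph{Pseudo-rank functions on skew group rings and on fixed subrings of
automorphisms of unit-regular rings},
Osaka J. Math. \textbf{24} (1987), 83--94.

\bibitem{LP} M.~Lorenz and D.~S.~Passman,
\emph{Prime ideals in crossed products of finite groups},
Israel J. Math. \textbf{33} (1979), 89--132.

\bibitem{Per} F.~Perera,
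\emph{Lifting units modulo exchange ideals and C*-algebras with real rank
zero}, J. Reine Angew. Math. \textbf{522} (2000), 51--62.

\bibitem{W} R.~B.~Warfield, Jr.,
\emph{Cancellation of modules and groups and stable range of endomorphism
rings}, Pacific J. Math. \textbf{91} (1980), 457--485.

\bibitem{RR0}
\emph{On the stable rank of simple C*-algebras of real rank zero},
preprint, arXiv:2612.24204.

\end{thebibliography}

\end{document}
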